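\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^1}

\title{Difference-in-Differences Effect Curves for Distance Exposures\\ without Parallel Trends Between Doses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Difference-in-differences (DiD) studies often measure exposure to a policy by the distance to a border. Effect curves for such exposures are usually identified by assuming parallel trends between doses, which pre-intervention data cannot verify. We show that geometry can replace this assumption. Distance has kinks on the medial axis, the set of locations with several nearest border points, while a smooth confounder has none. In every bounded planar region, these kinks identify local causal responses under unmeasured smooth spatial confounding and arbitrary smooth effect heterogeneity. If units share a common slope, they identify the shape of the effect curve at all doses above the reach of the border, and hence at all doses in a polygon. We determine the minimax rate for this curve under confounding and spatially correlated errors. The rate does not depend on how irregular the border is, and consistent estimation is possible exactly when the Mat\'ern smoothness of the errors is at least $1/2$. We give an optimal estimator and a uniform confidence band. Finally, an exact information formula shows that spatial regression on distance is asymptotically a regression kink design on the medial axis, with nonnegative weights.
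\end{abstract}

\section{Introduction}

Units subject to the same policy are often exposed to it in different degrees, and the degree is often a distance. A city tax is easier to avoid near the city limit, and the closure of a clinic matters more far from the next one. To design later policies, one needs to separate the effect of distance from the other ways in which places differ.

\citet{HLM} developed multiply robust DiD estimators of the effect curve for a continuous exposure, building on \citet{KMMS} and \citet{SZ}. They applied them to the distance between Philadelphia stores and the nearest untaxed area. Their identification requires that, given measured covariates, the units receiving a dose have the trend that all treated units would have had at that dose. This is a conditional form of the strong parallel trends assumption of \citet{CGS}. Ring designs require a related restriction on untreated trends across distances \citep{Butts}. For distance exposures these assumptions are fragile, because an omitted spatial trend is typically associated with the dose. Adding location to the covariates does not help: distance is a function of location, so positivity then fails completely. Faster estimators of the same functional \citep{BK} do not address this difficulty.

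Work on spatial confounding obtains identification from fine-scale variation in the exposure \citep{Paciorek}. The exposure may have a non-spatial component \citep{GOD}, or be a random field that is rough relative to the confounder \citep{DS,Huang}. For a fixed covariate with a linear effect, \citet{BW} relate the behavior of generalized least squares (GLS) to whether the covariate lies in the Cameron--Martin space of the errors. These results do not say which parts of a distance effect curve can be learned, or how accurately. Distance is deterministic and, in a polygon, smooth almost everywhere.

Our starting point is that distance is never smooth everywhere. Where the nearest border point switches, the distance function has a ridge. The ridge produces a kink in the mean outcome that no smooth confounder can imitate. Dividing one kink by the other is the idea of the regression kink design \citep{CLPW}. Here no policy formula is needed to create the kink, and the ridge passes through a whole interval of doses. Geographic discontinuity designs, by contrast, use only the border itself, and its corners appear there as a source of bias \citep{CTY}. We are not aware of earlier use of the medial axis for causal identification.

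We develop this design for every bounded planar region, with no regularity condition on its border. Section~\ref{s:methods} characterizes what is identified (Theorem~\ref{t:id}), finds the minimax rate and an estimator attaining it (Theorem~\ref{t:rate}), and gives a confidence band that is valid under unknown spatial correlation (Theorem~\ref{t:band}). Section~\ref{s:gls} derives the exact asymptotic information in the data and the quantity that spatial regression estimates (Theorem~\ref{t:gls}). Section~\ref{s:tax} returns to excise taxes, and Section~\ref{s:disc} discusses limitations.

\section{Methods}\label{s:methods}

\subsection{Setting}

A policy is introduced between times $0$ and $1$ in a bounded, connected, open set $\Omega\subset\R^2$. Treated units ($A=1$) have a location $S\in\Omega$, whose density $f$ is continuous and positive on $\overline\Omega$. Their exposure is $D=D(S)$, where
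\[
D(s)=\operatorname{dist}(s,\R^2\setminus\Omega).
\]
The complement of $\Omega$ may contain isolated points, so $D$ can also count facilities inside the region.

Let $\Pi(s)$ be the set of points of $\R^2\setminus\Omega$ nearest to $s$. The \emph{medial axis} $M$ is the set of $s\in\Omega$ for which $\Pi(s)$ has at least two elements. Put
\[
\delta_-=\inf_M D,\qquad \delta_+=\max_\Omega D .
\]
These are the \emph{reach} of the complement and the inradius of $\Omega$. We say that $\Omega$ has a \emph{convex corner} if, near some border point, it coincides with a sector of angle less than $\pi$. Every polygon has one, and then $\delta_-=0$.

Following \citet{HLM}, let $Y_t^{(1,\delta)}$ and $Y_t^{(0,\emptyset)}$ be the potential outcomes at time $t$ under the policy at dose $\delta$ and without the policy. The target is the average dose effect on the treated,
\[
ADT(\delta)=E[Y_1^{(1,\delta)}-Y_1^{(0,\emptyset)}\mid A=1].
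\]
Changing $\delta$ means changing a unit's access to the untaxed area while the unit stays where it is.

\begin{assumption}[Consistency and No Anticipation]\label{a:cons}
For treated units, $Y_0=Y_0^{(0,\emptyset)}$ and $Y_1=Y_1^{(1,D)}$.
\end{assumption}

Write $\Delta Y=Y_1-Y_0$. The counterfactual and observed trend surfaces are
\[
\mu(\delta,s)=E[Y_1^{(1,\delta)}-Y_0^{(0,\emptyset)}\mid A=1,S=s],\qquad
r(s)=E[\Delta Y\mid A=1,S=s]=\mu(D(s),s).
\]
Let $C^\beta$ be the space of functions with bounded derivatives up to order $k_0=\lceil\beta\rceil-1$ whose derivatives of order $k_0$ are $(\beta-k_0)$-H\"older.

\subsection{Identification}

We replace positivity and parallel trends between doses by smoothness.

\begin{assumption}[Smooth Trends]\label{a:smooth}
$\mu\in C^\beta(\R\times\R^2)$ for some $\beta>1$.
\end{assumption}

This places no restriction on how trends or effects are associated with the dose. To pass from local responses to the population curve, we will sometimes add the following.

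\begin{assumption}[Common Slope]\label{a:sep}
$\mu(\delta,s)=g(s)+\theta(\delta)$.
\end{assumption}

The unknown function $g$ absorbs the untreated trend and any spatial variation in the level of the policy effect. Under Assumption~\ref{a:sep}, differences of $ADT$ equal differences of $\theta$.

A single kink gives information at a single dose. The next lemma shows that kinks of uniformly positive size occur at all doses above the reach. Call $a$ \emph{admissible} if $\delta_-<a<\delta_+$, or if $a=0$ and $\Omega$ has a convex corner.

\begin{lemma}[Ridge Points]\label{l:ridge}
For each admissible $a$ there is $\lambda>0$ such that, for every $t\in(a,\delta_+]$, some $x_t\in M$ has $D(x_t)=t$ and nearest points $p,q\in\Pi(x_t)$ with $|p-q|\ge\lambda t$.
\end{lemma}

\begin{theorem}[Identification]\label{t:id}
Suppose Assumptions~\ref{a:cons} and~\ref{a:smooth} hold.
\begin{enumerate}[(a)]
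\item If $x\in M$ has distinct nearest points $p,q$ and $e=p-q$, then
\begin{equation}\label{e:kink}
\partial_\delta\mu(D(x),x)=\lim_{t\downarrow0}\frac{r(x+te)+r(x-te)-2r(x)}{D(x+te)+D(x-te)-2D(x)} .
\end{equation}
The causal response $\partial_\delta\mu(D(x),x)$ is therefore identified for $x\in\overline M\cap\Omega$. If $\beta\le2$, it is identified at no other $x\in\Omega$.
\item Add Assumption~\ref{a:sep} and let $0\le\delta_0<\delta_1\le\delta_+$. Then $ADT(\delta_1)-ADT(\delta_0)$ is identified if $\delta_0\ge\delta_-$. If $\beta\le2$, it is identified only in that case.
\item Add Assumption~\ref{a:sep} and suppose $\delta_-=0$. If $ATT=E[Y_1-Y_1^{(0,\emptyset)}\mid A=1]$ is identified, then so is the whole curve:
\[
ADT(\delta)=ATT+\theta(\delta)-E[\theta(D)\mid A=1],\qquad 0\le\delta\le\delta_+ .
\]
\end{enumerate}
\end{theorem}

Both results are proved in Web Appendix A. The $ATT$ is identified by the usual parallel trends assumption between treated and control groups. In a polygon, then, this is the only parallel trends assumption needed for the entire curve. At the other extreme, a disc has $\delta_-=\delta_+$, and part (b) identifies no contrast. Smoothness above one is needed: for $\beta\le1$, the function $\theta\circ D$ is itself a possible confounder.

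\subsection{Minimax-Optimal Estimator}

We observe one map, with $n$ treated units at locations $S_1,\dots,S_n$, and we condition on the locations. Write $D_i=D(S_i)$.

\begin{assumption}[Design]\label{a:design}
Tile the plane by squares of side $\ell_n=n^{-2/5}$. Uniformly over the squares $Q\subset\Omega$, the number of units in $Q$ is $\{1+o(1)\}\,n\int_Qf$.
\end{assumption}

This holds almost surely for independent draws from $f$, by Bernstein's inequality. It also holds for lattices.

\begin{assumption}[Errors]\label{a:err}
$\Delta Y_i=r(S_i)+U(S_i)+\epsilon_i$. The $\epsilon_i$ are independent and centered, with variances at most $L$. The field $U$ is independent of them, centered, stationary and Gaussian, with covariance $(2\pi)^{-2}\int e^{i\xi\cdot y}\rho(\xi)\,d\xi$ at lag $y$ and
\[
\rho(\xi)\le L(1+|\xi|^2)^{-\nu-1}.
\]
Here $\nu\in(0,\infty]$, and $\nu=\infty$ means $U=0$.
\end{assumption}

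The class includes Mat\'ern fields of smoothness $\nu$, and $\nu=1/2$ corresponds to the exponential covariance. Let $\mathcal P$ be the set of laws satisfying Assumptions~\ref{a:cons}--\ref{a:sep} and~\ref{a:err} with $\|g\|_{C^\beta},\|\theta\|_{C^\beta}\le L$. Fix an admissible $a$, and define
\[
\Psi(\delta)=ADT(\delta)-ADT(a),\quad \delta\in[a,\delta_+],\qquad\qquad \kappa=\min\{\beta-1,\ \nu-\tfrac12\}.
\]
For $\kappa\ge0$, let $k=\lfloor\kappa\rfloor+1$. Given an integer $N$, the \emph{ridge estimator} $\hat\Psi_N$ is computed as follows.
\begin{enumerate}[1.]
\item Split $[a,\delta_+]$ into $N$ blocks $[t_j,t_j+H]$ of equal length $H$. In block $j$, take the doses $t_{jl}=t_j+H(l-\frac12)/k$ for $l=1,\dots,k$, and let $x_{jl}$ be their ridge points from Lemma~\ref{l:ridge}.
\item In the disc of radius $h=\eta_0H$ about $x_{jl}$, regress $\Delta Y_i$ by least squares on $D_i$ and all monomials in $S_i$ of degree at most $k$. Let $Z_{jl}=\sum_iw_{jl,i}\Delta Y_i$ be the coefficient of $D_i$. Here $\eta_0\le1/(4k)$ is a small fixed constant.
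\item Find the polynomial $q_j$ of degree at most $k$ with $q_j(t_j)=0$ and $\sum_iw_{jl,i}\,q_j(D_i)=Z_{jl}$ for $l=1,\dots,k$.
\item For $\delta$ in block $j$, set $\hat\Psi_N(\delta)=\sum_{j'<j}q_{j'}(t_{j'}+H)+q_j(\delta)$.
\end{enumerate}
When $k=1$, this simply integrates local kink estimates over the dose. Integrating estimated derivatives is also the strategy of \citet{ZCG}, who weaken positivity but need the exposure to vary given the covariates.

\begin{theorem}[Minimax Rate]\label{t:rate}
Let $\Omega$ be any bounded connected open subset of the plane, let $a$ be admissible, and let Assumption~\ref{a:design} hold. Then, as $n\to\infty$,
\[
\inf_{\hat\Psi}\ \sup_{\mathcal P}\ E\sup_{a\le\delta\le\delta_+}|\hat\Psi(\delta)-\Psi(\delta)|\ \asymp\
\begin{cases}
n^{-\kappa/(2\kappa+3)},&\nu>1/2,\\
(\log n)^{-1/2},&\nu=1/2,\\
1,&\nu<1/2 .
\end{cases}
\]
The first rate is attained by $\hat\Psi_N$ with $N\asymp n^{1/(2\kappa+3)}$. The second is attained by the average of $\hat\Psi_N$ over the powers of two $N\in[n^{1/8},n^{1/4}]$. The lower bounds hold for the single contrast $\Psi(\delta_+)$, even when $\theta$ is known up to a scalar and the error laws are known and Gaussian.
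\end{theorem}

Web Appendices B and C contain the proof. The shape of the border affects only the constants, so a fractal border gives the same rate as a square. With independent errors the rate is $n^{-(\beta-1)/(2\beta+1)}$. Thus the whole curve is estimated, uniformly and with no logarithmic loss, at the rate for a single derivative in one-dimensional regression.

When $a=0$, the level of the curve can be estimated by $\widehat{ATT}+\hat\Psi(\delta)-n^{-1}\sum_i\hat\Psi(D_i)$, using a doubly robust $\widehat{ATT}$ \citep{SZ}. For independent locations, its error is at most that of $\widehat{ATT}$ plus $2\sup|\hat\Psi-\Psi|+O_p(n^{-1/2})$.

\subsection{Uncertainty Quantification}

Undersmoothing removes both the confounding bias and the contribution of the spatial field. Write $\hat\Psi_N(\delta_+)=\sum_ib_i\Delta Y_i$. Let $\hat\epsilon_i$ be $\Delta Y_i$ minus the mean of $\Delta Y$ over the disc containing unit $i$, and put $\hat s^2=\sum_ib_i^2\hat\epsilon_i^2$.

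\begin{theorem}[Uniform Band]\label{t:band}
In the setting of Theorem~\ref{t:rate}, let $\kappa>0$, $\operatorname{Var}(\epsilon_i)\ge c>0$ and $E\epsilon_i^4\le L$. If $N\le n^{1/3}$ and $N^{2\kappa+3}/n\to\infty$, then $\hat s^2\asymp N^3/n$ with probability tending to one, and
\[
\sup_{a\le\delta\le\delta_+}\frac{|\hat\Psi_N(\delta)-\Psi(\delta)|}{\hat s}\ \xrightarrow{d}\ \sup_{0\le t\le1}|B(t)|,
\]
where $B$ is a standard Brownian motion.
\end{theorem}

Web Appendix D contains the proof. It follows that $\hat\Psi_N\pm2.242\,\hat s$ is an asymptotic $95\%$ band for the true, unsmoothed curve. Its width can be taken within any slowly diverging factor of the minimax rate. No model for the spatial covariance is fitted.

\section{Comparison with Spatial Regression}\label{s:gls}

An analyst who has never heard of the medial axis might regress $\Delta Y$ on distance with a spatial random effect. We now determine what this estimates, without assuming a common slope.

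Take a working Mat\'ern spectral density $\rho(\xi)=c_0(\alpha^2+|\xi|^2)^{-m}$, where $m=\nu+1\ge3/2$, and a nugget $\sigma^2>0$. Use the units in the window $W=\{D>a_0\}$, where $0<a_0<\delta_+$. We require $\Haus(M\cap\{D=a_0\})=0$, with $\Haus$ denoting length. This excludes only countably many $a_0$. Let $V$ be the working covariance matrix of these units. For functions $u,u'$ evaluated at their locations, put
\[
Q_n(u,u')=u^TV^{-1}u',\qquad Q_n(u)=Q_n(u,u).
\]
When the errors are $N(0,V)$, $Q_n(u)$ is the Fisher information for moving the mean in the direction $u$. Define
\[
(\Gamma_n,\ \omega(y))=
\begin{cases}
\Big(n^{1-3/(2m)},\ \ \dfrac{(c_0y/\sigma^2)^{1-3/(2m)}}{2mc_0\sin\{3\pi/(2m)\}}\Big),&m>3/2,\\[3mm]
\Big(\log n,\ \ \dfrac1{3\pi c_0}\Big),&m=3/2 .
\end{cases}
\]
All but countably many $s\in M$ have exactly two nearest points, $p(s)$ and $q(s)$. The \emph{information measure} is
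\[
\Lambda(ds)=\omega(f(s))\,\frac{|p(s)-q(s)|^2}{D(s)^2}\,\Haus(ds)\qquad\text{on }M\cap W .
\]
Its total mass $|\Lambda|$ is finite, and it is positive whenever $\delta_-<\delta_+$. Let $\hat b$ be the GLS slope in the regression of $\Delta Y$ on an intercept and $D$.

\begin{theorem}[Information Formula]\label{t:gls}
Let Assumption~\ref{a:design} hold.
\begin{enumerate}[(a)]
\item If $\mu_1,\mu_2$ have Lipschitz gradients and $r_j(s)=\mu_j(D(s),s)$, then
\[
\frac{Q_n(r_1,r_2)}{\Gamma_n}\to\int\partial_\delta\mu_1(D(s),s)\,\partial_\delta\mu_2(D(s),s)\,\Lambda(ds).
\]
\item Suppose $\delta_-<\delta_+$ and $\mu$ has a Lipschitz gradient. If the errors $\Delta Y_i-r(S_i)$ are centered, with covariance matrix at most a constant multiple of $V$, then
\[
\hat b\ \xrightarrow{p}\ \frac1{|\Lambda|}\int\partial_\delta\mu(D(s),s)\,\Lambda(ds).
\]
\item Suppose $\delta_-<\delta_+$, the errors are $N(0,V)$, and $\mu(\delta,s)=g(s)+b\delta$ for a fixed unknown $g$ in the Sobolev space $H^m(\R^2)$. Then
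\[
(\Gamma_n|\Lambda|)^{1/2}(\hat b-b)\xrightarrow{d}N(0,1).
\]
This variance is asymptotically the Cram\'er--Rao bound for the model in which $g$ is known.
\end{enumerate}
\end{theorem}

Web Appendix E contains the proof. By (a), all first-order information about the effect of distance lies on the medial axis, a set of area zero. By (b), spatial regression converges to an average of causal responses there. The weights are nonnegative and computable from the map and the working model, which need not be correct. By (c), the usual GLS interval is asymptotically valid and efficient under each fixed smooth confounder.

\section{Implications for Nutritional Excise Taxes}\label{s:tax}

Consider an idealized square city $\Omega=(-1,1)^2$ with uniformly located stores. Suppose that distance has no effect, but that sales trends vary from the center to the outskirts as $g(s)=|s|^2$. Then $E[\Delta Y\mid A=1,D=\delta]=\frac43(1-\delta)^2$, so a comparison across doses reports a strong effect of distance. Adjusting for covariates unrelated to location does not change this. The ridge estimator compares trends across the two diagonals and recovers the flat curve. The GLS slope tends to zero, and its information constant is $|\Lambda|=8\sqrt2\,(1-a_0)\,\omega(1/4)$.

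More generally, under Assumptions~\ref{a:smooth} and~\ref{a:sep}, a difference in shape between the curve of Theorem~\ref{t:id} and the curve targeted by \citet{HLM} refutes their identifying assumptions. This check uses post-intervention outcomes, so it can detect selection on the level of the policy effect, which placebo tests cannot. We have not reanalyzed the Philadelphia data. The design needs exact locations rather than zip code centroids, and the nonparametric rates call for many more than 140 treated stores.

\section{Discussion}\label{s:disc}

For distance exposures, the shape of the treated region supplies a natural experiment. We have characterized what it identifies, found the optimal rate for the resulting curve, and shown that spatial regression already uses it.

The assumptions are different from parallel trends between doses, and neither set implies the other. First, trends must not have kinks of their own along the medial axis. This can be examined by applying the estimator to pre-intervention changes. Second, the border must act through the distance to its nearest point. If shoppers spread their trips smoothly over several crossings, the true exposure has no kink. Third, without a common slope the design identifies responses only for units on the medial axis, and Theorem~\ref{t:id}(a) shows that for $\beta\le2$ this cannot be improved.

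Several questions remain. For $\beta>2$, higher-order irregularities of the border may identify doses below the reach. Our tuning uses lower bounds on $\beta$ and $\nu$, and we have not studied adaptation. Travel time and lowest delivered price are also minima over alternatives, so similar results should hold for them.

\appendix

\section*{Web Appendix A: Proofs of Lemma 1 and Theorem 1}

The function $D$ is $1$-Lipschitz. For $x\in\Omega$, $p\in\Pi(x)$ and $v=(x-p)/D(x)$,
\begin{equation}\label{e:semi}
D(x+y)\le|x+y-p|\le D(x)+v\cdot y+\frac{|y|^2}{2D(x)} .
\end{equation}

We use the following result of \citet{Lieutier}; see also \citet{CL}. It holds for every bounded open set. Let $c(x)$ and $F(x)$ be the center and radius of the smallest closed disc containing $\Pi(x)$, and put $G(x)=\{x-c(x)\}/D(x)$. Then $|G|^2=1-F^2/D^2$. There is a continuous map $\Phi:[0,\infty)\times\Omega\to\Omega$ with
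\[
\Phi(t,x)=x+\int_0^tG(\Phi(\tau,x))\,d\tau,\qquad D(\Phi(t,x))=D(x)+\int_0^t|G(\Phi(\tau,x))|^2d\tau,
\]
and $F(\Phi(t,x))$ is nondecreasing in $t$.

\paragraph{Proof of Lemma~\ref{l:ridge}.}
Let $a>\delta_-$. Choose $x_0\in M$ with $D(x_0)<a$, and join it to a maximizer of $D$ by a path $\gamma$ in $\Omega$. Put $\eta=\min_\gamma D>0$ and $T=2\delta_+$.

Suppose $F(\Phi(T,y))<\eta/2$ for some $y\in\gamma$. Then $F/D<1/2$ along the whole trajectory, so $D(\Phi(T,y))\ge3T/4>\delta_+$, which is impossible. Hence $F\ge\eta/2$ on the path $\Phi(T,\gamma)$.

Follow the trajectory of $x_0$ up to time $T$, and then this path. The resulting path starts below dose $a$, ends at dose $\delta_+$, and satisfies $F\ge\lambda_0:=\min\{F(x_0),\eta/2\}>0$. It meets every level $t\in(a,\delta_+]$. Since $\operatorname{diam}\Pi\ge F$, we may take $\lambda=\lambda_0/\delta_+$.

If $a=0$, the points on the bisector of the convex corner serve for all $t$ below some $t_0>0$. The first case covers the larger doses. \qed

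\begin{lemma}\label{l:geom}
(i) $\nabla D$ is locally Lipschitz on $\Omega\setminus\overline M$. (ii) $\nabla D$ is locally of bounded variation (BV) in $\Omega$. Outside a countable set, its jump set is $M$, each point of $M$ has exactly two nearest points $p,q$, and the jump has size $|p-q|/D$.
\end{lemma}

These facts are classical, and we include short proofs.

\begin{proof}
(i) Let $x$ range over a compact subset of $\Omega\setminus\overline M$. For a small fixed $\eta$, the trajectory from $x$ avoids $M$ up to time $\eta$. So $z=\Phi(\eta,x)$ satisfies $D(z)=D(x)+\eta$ and $|z-x|=\eta$. Therefore
\[
D(z)-|y-z|\le D(y)\le|y-p|,
\]
with equality at $y=x$. Both bounds have uniformly bounded Hessians near $x$. Thus $D$ has a first-order expansion at $x$ with a uniformly quadratic remainder, which gives (i).

(ii) The function $\varphi(x)=\{|x|^2-D(x)^2\}/2=\sup_{p\notin\Omega}(p\cdot x-|p|^2/2)$ is convex, and $\Pi(x)\subset\partial\varphi(x)$. So $\nabla\varphi$ and $\nabla D=(x-\nabla\varphi)/D$ are locally BV. Almost everywhere, $\nabla D(y)=\{y-p(y)\}/D(y)$, where $p(y)$ is any selection from $\Pi(y)$.

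Three nearest points lie on a circle and so span a triangle with nonempty interior. By monotonicity of $\partial\varphi$, the triangles of different points have disjoint interiors. Hence only countably many points have three nearest points.

As $y\to x$, the points $p(y)$ accumulate only in $\Pi(x)$, so there is no jump off $M$. Let $\Pi(x)=\{p,q\}$, with unit vectors $v,v'$ as in \eqref{e:semi}, and let $v\cdot z<v'\cdot z$. If $p(x+hz)\to q$ along a sequence $h\downarrow0$, convexity of the norm gives $D(x+hz)\ge D(x)+hv'\cdot z-o(h)$, contradicting \eqref{e:semi}. So $p(x+hz)\to p$. By symmetry, $x$ is a jump point with traces $v$ and $v'$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:id}.}
The function $r$ is continuous and $f>0$, so $r$ is identified everywhere in $\Omega$.

(a) Apply \eqref{e:semi} with $p$ and $y=te$, and with $q$ and $y=-te$. The denominator in \eqref{e:kink} is then at most $-t|p-q|^2/D(x)+O(t^2)$. Since $\mu$ is differentiable and $D$ is Lipschitz, the numerator equals $\partial_\delta\mu(D(x),x)$ times the denominator, plus $o(t)$. This proves \eqref{e:kink}, and continuity extends identification to $\overline M\cap\Omega$.

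If $x\notin\overline M$, take $\chi\in C_c^\infty(\Omega\setminus\overline M)$ with $\chi(x)=1$, and add $\chi(S)\sin(\delta-D)$ to $Y_1^{(1,\delta)}$. The observed data do not change. By Lemma~\ref{l:geom}(i), the new $\mu$ is in $C^\beta$ for $\beta\le2$. The causal response at $x$ increases by one.

(b) By (a) and Lemma~\ref{l:ridge}, $\theta'(t)$ is identified for all $t\in(\delta_-,\delta_+]$, and integration gives the contrast. If $\delta_0<\delta_-$, take a smooth $\psi$ that rises from $0$ to $1$ within a compact subinterval of $(\delta_0,\min\{\delta_1,\delta_-\})$. The open set $\{0<D<\delta_-\}$ misses $\overline M$, so $\psi\circ D$ has a Lipschitz gradient. Adding $\psi(\delta)-\psi(D)$ to $Y_1^{(1,\delta)}$ preserves the data and the assumptions, and it changes the contrast by one.

(c) We have $ADT(\delta)-ATT=E[\mu(\delta,S)-\mu(D,S)\mid A=1]=\theta(\delta)-E[\theta(D)\mid A=1]$. Part (b) identifies the right side. \qed

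\section*{Web Appendix B: Two Analytic Lemmas}

Let $\mathcal U$ be the space of Lipschitz functions with compact support in $\Omega$ and BV gradient. For $u\in\mathcal U$, let $J$ be the jump set of $\nabla u$ and $[\nabla u]$ its jump. Let $\mathcal E_u$ be the measure $|[\nabla u]|^2\,\Haus$ on $J$, with total mass $\mathcal E(u)<\infty$. For smooth $\chi$ we have $\mathcal E(\chi u)=\int\chi^2d\mathcal E_u$.

If $\chi\in C_c^\infty(\Omega)$ and $\mu$ has a Lipschitz gradient, Lemma~\ref{l:geom}(ii) and the chain rule show that $u(s)=\chi(s)\mu(D(s),s)$ lies in $\mathcal U$, with
\begin{equation}\label{e:energy}
d\mathcal E_u=\chi^2\,(\partial_\delta\mu)^2\,\frac{|p-q|^2}{D^2}\,d\Haus\quad\text{on }M .
\end{equation}
Write $\hat u(\xi)=\int e^{-i\xi\cdot s}u(s)\,ds$.

\begin{lemma}\label{l:fourier}
Let $u\in\mathcal U$, and let $\Xi_h$ be the image of the measure $h^{-3}(2\pi)^{-2}|\hat u(\xi)|^2d\xi$ under $\xi\mapsto h|\xi|$. Then $\Xi_h([t,\infty))\le C_ut^{-3}$ for all $h,t>0$. As $h\to0$, $\Xi_h$ converges vaguely on $(0,\infty)$ to $\pi^{-1}\mathcal E(u)\,t^{-4}dt$.
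\end{lemma}

\begin{proof}
Put $w=\nabla u$, and let $n_J$ be the unit normal to $J$. We use the following formula, a version of which is due to \citet{Pol}:
\begin{equation}\label{e:bv}
h^{-1}\|w(\cdot+hy)-w\|_2^2\to\int|y\cdot n_J|\,d\mathcal E_u,\qquad h^{-1}\|w(\cdot+hy)-w\|_2^2\le C_u|y| .
\end{equation}
To verify it, take $|y|=1$. On a line parallel to $y$, let $\vartheta$ be the derivative measure of $w$. Then
\[
h^{-1}\int|\vartheta((x,x+h])|^2dx=\iint\Big(1-\frac{|x-x'|}h\Big)_+\vartheta(dx)\cdot\vartheta(dx').
\]
The right side tends to the sum of the squared atoms of $\vartheta$, and the left side is at most $2\|w\|_\infty|\vartheta|(\R)$. Integrate over lines, using dominated convergence. The slicing theorems for BV functions \citep[Theorems 3.103 and 3.108]{AFP} and the area formula then give \eqref{e:bv}.

Now put $y=sZ$, with $Z$ standard normal in $\R^2$, and take expectations. By Plancherel's theorem,
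\[
I_h(s):=2\int t^2(1-e^{-s^2t^2/2})\,\Xi_h(dt)\to s\sqrt{2/\pi}\,\mathcal E(u),\qquad I_h(s)\le C_us .
\]
The bound with $s=1/t$ gives the tail estimate. The limit equals the same integral taken against $\pi^{-1}\mathcal E(u)t^{-4}dt$. For $x\ge0$, the difference $I_h(\sqrt{x+1})-I_h(\sqrt x)$ is the Laplace transform, in the variable $t^2/2$, of the finite measure $2t^2(1-e^{-t^2/2})\Xi_h(dt)$. The continuity theorem for Laplace transforms gives the convergence.
\end{proof}

In particular,
\begin{equation}\label{e:tail}
\int_{|\xi|\ge T}|\hat u|^2\le C_uT^{-3}\qquad(T>0).
\end{equation}

\begin{lemma}\label{l:sample}
Fix $u\in\mathcal U$, $m>1$ and a compact set $K\subset\Omega$. Uniformly over $h\in[n^{-1/3},1]$ and over $v\in H^m$ supported in $K$, the function $e=u-v$ satisfies
\[
\Big|\Big\{\frac1n\sum_ie(S_i)^2\Big\}^{1/2}-\Big(\int e^2f\Big)^{1/2}\Big|\le o(1)\,\big(\|e\|_2+h^{3/2}+h^m\|v\|_{H^m}\big).
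\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_n$ and $O(e)^2=\ell^2\sum_Q(\operatorname{osc}_Qe)^2$, summing over the squares of Assumption~\ref{a:design}. Pair each $S_i$ with a point drawn from $f$ conditionally on its square. By the triangle inequality, the left side is at most $o(1)\|e\|_2+C\,O(e)$.

If a function $e'$ has Fourier support in $\{|\xi|\le T\}$, then $O(e')\le C\ell T\|e'\|_2$. For $\ell T\le1$, this follows from the Sobolev inequality
\[
(\operatorname{osc}_Qe')^2\le C\int_Q(|\nabla e'|^2+\ell^2|\nabla^2e'|^2).
\]
For $\ell T>1$, split each square into subsquares $Q'$ of side comparable to $1/T$, and use $\sup_{Q'}e'^2\le C\int_{Q'}(T^2e'^2+T^{-2}|\nabla^2e'|^2)$.

Decompose $e=\sum_{j\ge0}e_j$, where $e_0$ has frequencies $|\xi|\le1/h$ and $e_j$ has frequencies $2^{j-1}<h|\xi|\le2^j$. Then $\|e_0\|_2\le\|e\|_2$. For $j\ge1$, \eqref{e:tail} gives
\[
\|e_j\|_2\le C(2^{-j}h)^{3/2}+C(2^{-j}h)^m\|v\|_{H^m}.
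\]
The series converges uniformly, and summing yields $O(e)\le C(\ell/h)(\|e\|_2+h^{3/2}+h^m\|v\|_{H^m})$. Finally, $\ell/h\le n^{-1/15}$.
\end{proof}

We also use the standard variational form of $Q_n$. Let $\mathbb H$ be the space $H^m$ with norm $\|v\|_{\mathbb H}^2=(2\pi)^{-2}\int|\hat v|^2/\rho$, which is the reproducing kernel Hilbert space of the Mat\'ern covariance. For any set of units,
\begin{equation}\label{e:var}
Q_n(u)=\min_{v\in\mathbb H}\Big[\sigma^{-2}\sum_i\{u(S_i)-v(S_i)\}^2+\|v\|_{\mathbb H}^2\Big].
\end{equation}
The minimizer $v_n$ is the combination of the kernel sections at those units with coefficients $V^{-1}u$. Hence $Q_n(u,z)=\langle v_n,z\rangle_{\mathbb H}$ for all $z\in\mathbb H$.

\section*{Web Appendix C: Proof of Theorem 2}

Throughout, $n$ is large. Let $\phi\in C_c^\infty$ be an even probability density supported in the unit disc, and put $\phi_h=h^{-2}\phi(\cdot/h)$. Note that $\hat\phi\ge\cos1$ on the unit disc.

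\subsection*{Upper bounds}

For $\nu<1/2$, the estimator $0$ has bounded risk. Otherwise we may assume $\nu=\kappa+1/2$, since lowering $\nu$ enlarges the model up to constants. We consider $N\le Cn^{1/3}$.

\paragraph{Step 1: distance is not polynomial near a ridge point.}
There is $c>0$ such that, for all $t\in(a,\delta_+]$ and all $h\in[n^{-3/8},t/2]$,
\begin{equation}\label{e:nonpoly}
\min_{\deg P\le k}\ \sum_{|S_i-x_t|<h}\{D_i-P(S_i)\}^2\ge cnh^4 .
\end{equation}
Suppose not, and take a sequence of $(n,t,h)$ along which the left side is $o(nh^4)$. The functions $u_n(z)=\{D(x_t+hz)-t\}/h$ are $1$-Lipschitz. Along a subsequence they converge uniformly on the unit disc to a function $u$. By \eqref{e:semi} and Lemma~\ref{l:ridge}, after passing to a further subsequence,
\[
u(0)=0,\qquad u(z)\le\min\{v\cdot z,\ v'\cdot z\}+|z|^2/4,\qquad |v-v'|\ge\lambda .
\]
So $u$ is not differentiable at $0$, and it is not a polynomial.

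Since $\ell_n/h\to0$, Assumption~\ref{a:design} shows that the measures giving mass $(nh^2)^{-1}$ to each point $(S_i-x_t)/h$ converge on the disc, along a subsequence, to a measure with a positive density. The Gram matrix of $u_n$ and the monomials therefore has a positive definite limit. This contradiction proves \eqref{e:nonpoly}. The constant $c$ does not involve $\eta_0$.

The weights $w_{jl,i}$ are the residuals of $D_i$ on the monomials, divided by their sum of squares. They annihilate polynomials in $S_i$ of degree at most $k$. Each disc contains of order $nh^2$ units, so
\begin{equation}\label{e:w}
\sum_iw_{jl,i}D_i=1,\qquad \sum_iw_{jl,i}^2\le\frac C{nh^4},\qquad \sum_i|w_{jl,i}|\le\frac Ch ,
\end{equation}
with $C$ independent of $\eta_0$. The doses $t_{jl}$ are at least $4h$ apart. Since $D$ is $1$-Lipschitz, so are the centers $x_{jl}$, and the discs are disjoint. All doses in the discs of block $j$ lie in that block.

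\paragraph{Step 2: the linear system is stable.}
Write $q_j'(\delta)=\sum_{d=0}^{k-1}c_d\{(\delta-t_j)/H\}^d$, and let $|c|$ be the norm of the coefficient vector. On the block, $|q_j''|\le C|c|/H$. A Taylor expansion and \eqref{e:w} give
\[
\sum_iw_{jl,i}\,q_j(D_i)=q_j'(t_{jl})+O(\eta_0|c|).
\]
The matrix of the system defining $q_j$ is thus within $O(\eta_0)$ of a fixed invertible Vandermonde matrix. Fix $\eta_0$ small enough that its inverse is bounded. Then
\[
\hat\Psi_N(\delta)=\sum_{j,l}\alpha_{jl}(\delta)Z_{jl},
\]
where $\alpha_{jl}$ is $C$-Lipschitz, zero to the left of block $j$, and constant to its right. In particular,
\begin{equation}\label{e:alpha}
\sum_{j,l}\{\alpha_{jl}(\delta)-\alpha_{jl}(\delta')\}^2\le CH|\delta-\delta'| .
\end{equation}

\paragraph{Step 3: bias.}
Let $\beta'=\min\{\beta,k+1\}$, so that $\beta'>1$ and $\beta'-1\ge\kappa$. On block $j$, the function $\theta-\theta(t_j)$ is within $CH^{\beta'}$ of its Taylor polynomial $P_j$, which has degree at most $k$. On each disc, $g$ is within $Ch^{\beta'}$ of a polynomial of degree at most $k$. By \eqref{e:w},
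\[
EZ_{jl}=\sum_iw_{jl,i}P_j(D_i)+O(H^{\beta'-1}).
\]
By Step 2, $Eq_j=P_j+O(H^{\beta'})$ on the block. Summing over blocks gives $\sup|E\hat\Psi_N-\Psi|\le CH^{\beta'-1}$.

\paragraph{Step 4: independent noise.}
The variables $\xi_{jl}=\sum_iw_{jl,i}\epsilon_i$ are independent, with variances at most $C/(nH^4)$. At the block endpoints, the process $\sum\alpha_{jl}(\delta)\xi_{jl}$ is a martingale with total variance at most $C/(nH^3)$. Within a block it moves by at most $CH\max|\xi_{jl}|$, whose second moment is at most $CH^2\sum E\xi_{jl}^2\le C/(nH^3)$. By Doob's inequality, its supremum has expectation at most $C(nH^3)^{-1/2}$.

\paragraph{Step 5: the spatial field.}
The contribution of $U$ to $\hat\Psi_N(\delta)-\hat\Psi_N(\delta')$ is $\int U\,d\varpi$, where $\varpi=\sum c_{jl}\varpi_{jl}$. Here $\varpi_{jl}$ gives mass $hw_{jl,i}$ to $S_i$ and has bounded total variation. By \eqref{e:alpha}, $\sum c_{jl}^2\le C|\delta-\delta'|/h$. We claim that, for $T\ge1$,
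\begin{equation}\label{e:atoms}
\|\varpi*\phi_{1/T}\|_2^2\le CT^2\min\{1,(Th)^{2k+1}\}\sum c_{jl}^2 .
\end{equation}
If $Th\ge1$, the functions $\varpi_{jl}*\phi_{1/T}$ have norm at most $CT$ and essentially disjoint supports. If $Th<1$, the vanishing moments bound each of them by $CT^2(Th)^{k+1}$, and each is supported within $2/T$ of $x_{jl}$. The doses $D(x_{jl})$ are $4h$ apart, so at most $C/(Th)$ of these supports meet at any point. The Cauchy--Schwarz inequality gives \eqref{e:atoms}.

Splitting frequencies dyadically, with $T\in\{1,2,4,\dots\}$,
\begin{equation}\label{e:field}
\operatorname{Var}\int U\,d\varpi\le C\sum_TT^{-2\nu-2}\|\varpi*\phi_{1/T}\|_2^2\le C|\delta-\delta'|\,h^{2\kappa}\sum_T\min\{(Th)^{-2\nu},(Th)^{2(k-\kappa)}\}.
\end{equation}
The last sum is bounded because $k>\kappa$. The field term is therefore a Gaussian process that vanishes at $a$ and has increments dominated by those of $CH^\kappa$ times a Brownian motion. By the Sudakov--Fernique inequality, its supremum in absolute value has expectation at most $CH^\kappa$.

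For $\kappa>0$, the total risk is at most $C\{H^\kappa+(nH^3)^{-1/2}\}$. Taking $N\asymp n^{1/(2\kappa+3)}$ gives the stated rate.

\paragraph{Step 6: the critical case.}
Let $\nu=1/2$, so $k=1$. We average over $J_n\asymp\log n$ dyadic values of $h$. By Steps 3 and 4, the bias and the independent noise are polynomially small. Let $\bar\varpi$ be the averaged measure. By \eqref{e:atoms} and the triangle inequality,
\[
T^{-3/2}\|\bar\varpi*\phi_{1/T}\|_2\le C|\delta-\delta'|^{1/2}\,\frac{s_T}{J_n},\qquad s_T=\sum_h\min\{(Th)^{-1/2},Th\}.
\]
We have $s_T\le C$ and $\sum_Ts_T\le CJ_n$. The first inequality in \eqref{e:field} now bounds the increment variance by $C|\delta-\delta'|/J_n$. The Sudakov--Fernique inequality gives the rate $(\log n)^{-1/2}$.

\subsection*{Lower bounds}

We use Le Cam's two-point method: if two laws have bounded Kullback--Leibler divergence and their values of $\Psi(\delta_+)$ differ by $\tau$, the minimax risk is at least $c\tau$. Take $\epsilon_i\sim N(0,\sigma^2)$ with $\sigma^2=L$. Let $\psi$ be smooth, with bounded derivatives of all orders, zero on $(-\infty,(a+\delta_+)/2]$, and equal to one on $[\delta_+,\infty)$. Then $u=\psi\circ D\in\mathcal U$.

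Put $v=u*\phi_h$ for small $h\ge n^{-1/3}$. We have $|1-\hat\phi(\xi)|\le C\min\{1,|\xi|^2\}$, and $\hat\phi$ decays rapidly. Summing \eqref{e:tail} over dyadic annuli gives $\|u-v\|_2^2\le Ch^3$ and
\[
\|v\|_{H^m}^2\le Ch^{3-2m}\quad(m>3/2),\qquad \|v\|_{H^{3/2}}^2\le C\log(1/h).
\]
Lemma~\ref{l:sample} with $m=2$ then yields
\begin{equation}\label{e:approx}
\sum_i\{u(S_i)-v(S_i)\}^2\le Cnh^3 .
\end{equation}

\emph{Confounding.} Take $U=0$, and compare $(g,\theta)=(0,0)$ with $(-\tau v,\tau\psi)$. Since $u$ is Lipschitz, $\|v\|_{C^\beta}\le Ch^{1-\beta}$. So $\tau=ch^{\beta-1}$ is allowed for a small $c$. By \eqref{e:approx}, the divergence is at most $Cnh^{2\beta+1}$. Taking $h=n^{-1/(2\beta+1)}$ gives the lower bound $cn^{-(\beta-1)/(2\beta+1)}$.

\emph{Spatial correlation.} For $\nu<\infty$, take $\rho=L(1+|\xi|^2)^{-m}$ with $m=\nu+1$. Take $g=0$, and compare $\theta=0$ with $\theta=\tau\psi$. The divergence is $\tau^2Q_n(u)/2$, with $Q_n$ computed from all $n$ units. For $m\ge3/2$, insert $v$ with $h=n^{-1/(2m)}$ in \eqref{e:var}. This gives $Q_n(u)\le C\Gamma_n$, so we may take $\tau=c\Gamma_n^{-1/2}$. That is $cn^{-(\nu-1/2)/(2\nu+2)}$ for $\nu>1/2$ and $c(\log n)^{-1/2}$ for $\nu=1/2$. For $m<3/2$, \eqref{e:tail} shows that $u\in H^m$. Then $Q_n(u)\le\|u\|_{\mathbb H}^2$, and $\tau$ can be a constant.

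For $\nu>1/2$, the larger of the two bounds is $cn^{-\kappa/(2\kappa+3)}$. \qed

\section*{Web Appendix D: Proof of Theorem 3}

Let $B_j$ be the set of units in the discs of block $j$. By Step 2 and \eqref{e:w}, $\sum_{B_j}b_i^2\le CN^2/n$. The estimator reproduces linear functions of the dose, and the weights sum to zero on each disc. Hence $\sum_{B_j}b_i(D_i-t_{jl(i)})=H$, where $l(i)$ indexes the disc containing unit $i$. The Cauchy--Schwarz inequality gives $\sum_{B_j}b_i^2\ge cN^2/n$. Therefore
\[
s^2:=\sum_ib_i^2\operatorname{Var}(\epsilon_i)\asymp N^3/n .
\]
By Steps 3 and 5, the bias and the field contribute $O_p(N^{-\kappa})=o_p(s)$, uniformly in $\delta$.

The block sums $X_j=\sum_{B_j}b_i\epsilon_i$ are independent, with variances of order $s^2/N$ and fourth moments at most $Cs^4/N^2$. Lyapunov's condition holds. The functional central limit theorem for triangular arrays gives
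\[
\max_j|X_1+\dots+X_j|/s\xrightarrow{d}\sup_{[0,1]}|B| .
\]
The movement within blocks is $o_p(s)$, because $E\max(H\xi_{jl})^4\le\sum E(H\xi_{jl})^4\le Cs^4/N$.

It remains to show that $\hat s/s\to1$ in probability. The variable $\sum b_i^2\epsilon_i^2/s^2$ has mean one and variance at most $C/N$. Also, uniformly in $i$,
\[
E(\hat\epsilon_i-\epsilon_i)^2\le C\Big[h^2+\sup_{|y|\le2h}E\{U(y)-U(0)\}^2+\frac1{nh^2}\Big]\to0 .
\]
So $\sum b_i^2(\hat\epsilon_i-\epsilon_i)^2=o_p(s^2)$, and the claim follows. \qed

\section*{Web Appendix E: Proof of Theorem 4}

Put $h=n^{-1/(2m)}$, so that $nh^3\le\Gamma_n$. With this $h$, Lemma~\ref{l:sample} reads
\begin{equation}\label{e:samp2}
\Big|\Big\{\sum_ie(S_i)^2\Big\}^{1/2}-\Big(n\int e^2f\Big)^{1/2}\Big|\le o(1)\big(\sqrt n\|e\|_2+\sqrt{\Gamma_n}+\|v\|_{\mathbb H}\big).
\end{equation}
We show that every $u\in\mathcal U$ with $\mathcal E_u(\partial W)=0$ satisfies
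\begin{equation}\label{e:main}
Q_n(u)/\Gamma_n\to\int_W\omega(f)\,d\mathcal E_u .
\end{equation}

\paragraph{Step 1: constant density on the whole plane.}
For $y>0$, Plancherel's theorem gives
\[
Q_{n,y}^\infty(u):=\min_v\Big\{\frac{ny}{\sigma^2}\|u-v\|_2^2+\|v\|_{\mathbb H}^2\Big\}=\frac1{(2\pi)^2}\int\frac{|\hat u(\xi)|^2\,d\xi}{\sigma^2/(ny)+\rho(\xi)} .
\]
The minimizer satisfies $\|v\|_2\le\|u\|_2$. We claim that $Q^\infty_{n,y}(u)/\Gamma_n\to\omega(y)\mathcal E(u)$.

For $m>3/2$, the ratio equals $\int\{\sigma^2/y+c_0(\alpha^2h^2+t^2)^{-m}\}^{-1}\Xi_h(dt)$. The integrand is at most $C\min\{1,(h+t)^{2m}\}$. By Lemma~\ref{l:fourier}, the range $t\le\eta$ contributes $O(h^{2m-3}+\eta^{2m-3})$, and the range $t\ge1/\eta$ contributes $O(\eta^3)$. Vague convergence therefore gives the limit
\[
\frac{\mathcal E(u)}\pi\int_0^\infty\frac{t^{2m-4}\,dt}{(\sigma^2/y)t^{2m}+c_0}=\omega(y)\,\mathcal E(u).
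\]

For $m=3/2$, Lemma~\ref{l:fourier} gives
\[
(2\pi)^{-2}\int_{T<|\xi|\le2T}|\xi|^3|\hat u|^2\to\pi^{-1}\mathcal E(u)\log2\qquad(T\to\infty).
\]
For $K\le|\xi|\le n^{1/3}/K$, the factor $\{\sigma^2/(ny)+\rho\}^{-1}$ equals $\{1+O(K^{-2})\}|\xi|^3/c_0$. By \eqref{e:tail}, the other frequencies contribute $O_K(1)$. Sum over the $\frac13\log_2n+O_K(1)$ annuli, and let $n\to\infty$ and then $K\to\infty$. The limit is $\mathcal E(u)/(3\pi c_0)$.

\paragraph{Step 2: cutoffs.}
Let $\mathcal A$ be the Fourier multiplier $\rho^{-1/2}$, so that $\|v\|_{\mathbb H}=\|\mathcal Av\|_2$. For $\zeta\in C_c^\infty$, the operator $(\mathcal A\zeta-\zeta\mathcal A)\mathcal A^{-1}$ has Fourier kernel bounded by $C(1+|\xi-\xi'|)^{-3}(1+|\xi'|)^{-1}$. Its restriction to $|\xi'|\le K$ is Hilbert--Schmidt, and the remainder has norm $O(1/K)$. So it is compact. Consequently,
\begin{equation}\label{e:comm}
v_n/\sqrt{\Gamma_n}\to0\text{ weakly in }\mathbb H\quad\Longrightarrow\quad\|\mathcal A(\zeta v_n)-\zeta\mathcal Av_n\|_2=o(\sqrt{\Gamma_n}).
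\end{equation}

Fix $\eta>0$. By inner regularity of $\mathcal E_u$, and since $\mathcal E_u(\partial W)=0$, there are finitely many smooth cutoffs $0\le\chi_l\le1$ with disjoint compact supports and the following properties. The support of $\chi_0$ misses $\overline W$. For $l\ge1$, the support of $\chi_l$ lies in $W$ and has diameter at most $\eta$. Finally, $\sum_l\chi_l=1$ outside a set of $\mathcal E_u$-measure at most $\eta$.

\paragraph{Step 3: upper bound.}
Let $u_1,\dots,u_d\in\mathcal U$ have disjoint supports. Choose $\zeta_l\in C_c^\infty(\Omega)$ with disjoint supports, $0\le\zeta_l\le1$, and $\zeta_l=1$ on the support of $u_l$. Let $y_l$ be the maximum of $f$ on the support of $\zeta_l$, and let $v_l$ attain $Q^\infty_{n,y_l}(u_l)$.

The sequence $v_l/\sqrt{\Gamma_n}$ is bounded in $\mathbb H$ and tends to zero in $L^2$, so it tends weakly to zero. Insert $v=\sum\zeta_lv_l$ in \eqref{e:var}. By \eqref{e:comm},
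\[
\|v\|_{\mathbb H}^2\le\sum\|v_l\|_{\mathbb H}^2+o(\Gamma_n).
\]
Since $u_l-\zeta_lv_l=\zeta_l(u_l-v_l)$, \eqref{e:samp2} bounds the data term by $\sigma^{-2}\sum ny_l\|u_l-v_l\|_2^2+o(\Gamma_n)$. Step 1 gives
\begin{equation}\label{e:up}
\limsup Q_n\Big(\sum u_l\Big)\Big/\Gamma_n\le\sum\omega(y_l)\,\mathcal E(u_l).
\end{equation}

Now write $u=\chi_0u+\sum_{l\ge1}\chi_lu+u'$. Then $Q_n(\chi_0u)=0$ and $\mathcal E(u')\le\eta$. Apply \eqref{e:up} to the middle sum, with cutoffs $\zeta_l$ whose supports have diameter at most $2\eta$, and separately to $u'$. Since $Q_n^{1/2}$ is a seminorm and $f$ is uniformly continuous, letting $\eta\to0$ proves the upper bound in \eqref{e:main}.

\paragraph{Step 4: lower bound.}
Let $v_n$ attain $Q_n(u)$ in \eqref{e:var}. By Step 3, $v_n/\sqrt{\Gamma_n}$ is bounded in $\mathbb H$. Let $z$ be a weak limit point. It lies in the closed span of the kernel sections at points of $W$. Weak convergence in $\mathbb H$ implies uniform convergence on $\overline W$. Also $\sum_{S_i\in W}\{u(S_i)-v_n(S_i)\}^2=O(\Gamma_n)$. Dividing by $n\Gamma_n$ and using Assumption~\ref{a:design} shows that $z=0$ on $W$. So $z$ is also orthogonal to that span, and $z=0$. Hence
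\begin{equation}\label{e:weak}
v_n/\sqrt{\Gamma_n}\to0\quad\text{weakly in }\mathbb H .
\end{equation}

Since $\sum\chi_l^2\le1$, \eqref{e:comm} gives
\[
Q_n(u)\ge\sum_{l\ge1}\Big[\sigma^{-2}\sum_i(\chi_lu-\chi_lv_n)^2(S_i)+\|\chi_lv_n\|_{\mathbb H}^2\Big]-o(\Gamma_n).
\]
Apply \eqref{e:samp2} to $e=\chi_lu-\chi_lv_n$. It shows first that $n\|e\|_2^2=O(\Gamma_n)$. It then shows that the $l$th bracket is at least $Q^\infty_{n,y}(\chi_lu)-o(\Gamma_n)$, where $y$ is the minimum of $f$ on the support of $\chi_l$. Apply Step 1 and let $\eta\to0$. This completes the proof of \eqref{e:main}.

\paragraph{Step 5: conclusions.}
Take $\chi\in C_c^\infty(\Omega)$ equal to one on $\overline W$. Multiplying a function by $\chi$ does not change $Q_n$. Part (a) now follows from \eqref{e:energy}, \eqref{e:main} and polarization.

The mass $|\Lambda|$ is finite by Lemma~\ref{l:geom}(ii). If $\delta_-<\delta_+$, Lemma~\ref{l:ridge} shows that the $1$-Lipschitz function $D$ maps $M\cap W$ onto a set containing an interval. So $\Haus(M\cap W)>0$ and $|\Lambda|>0$.

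For $u$ as in \eqref{e:main} and any fixed $z\in\mathbb H$, \eqref{e:weak} gives
\[
Q_n(u,z)=\langle v_n,z\rangle_{\mathbb H}=o(\sqrt{\Gamma_n}),\qquad Q_n(z)\le\|z\|_{\mathbb H}^2 .
\]
This applies to the constant $1$, which agrees with $\chi\in\mathbb H$ on $W$. Moreover, $Q_n(1)\ge1/V_{11}$ by the Cauchy--Schwarz inequality. Put
\[
\tilde Q(u,u')=Q_n(u,u')-\frac{Q_n(u,1)\,Q_n(1,u')}{Q_n(1)} .
\]
Then $\hat b=\tilde Q(D,\Delta Y)/\tilde Q(D,D)$, and $\tilde Q(D,D)/\Gamma_n\to|\Lambda|$.

In (b), $\tilde Q(D,r)=Q_n(D,r)+o(\Gamma_n)$, so $E\hat b$ has the stated limit by (a). Also $\operatorname{Var}(\hat b)\le C/\tilde Q(D,D)\to0$.

In (c), $\hat b-b$ is normal with variance $1/\tilde Q(D,D)$ and mean $\tilde Q(D,g)/\tilde Q(D,D)=o(\Gamma_n^{-1/2})$. When $g$ is known, the Fisher information for $b$ is $Q_n(D)=\{1+o(1)\}\Gamma_n|\Lambda|$. \qed

\end{document}
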